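# Coordinated Motion Planning is FPT on Minor-Free Graphs and W[1]-Hard in General

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coordinated motion planning asks for a collision-free schedule that brings $k$ robots to their destinations in a graph. We consider the objective of minimizing the total distance traveled. Deligkas, Eiben, Ganian and Kanj (ICALP 2026) proved that the problem is fixed-parameter tractable in $k$ on discretized simple polygons. They conjectured the same for subgrids and planar graphs, and left general graphs open.

We prove their conjecture, and more: the problem is fixed-parameter tractable on every class of graphs that excludes a minor. We also show that it is W[1]-hard on graphs of maximum degree four, even when every robot must follow a shortest path. This determines its parameterized complexity on every minor-closed class.

## 1 Introduction

In Coordinated Motion Planning (CMP), also called Multi-Agent Pathfinding, $k$ robots must travel from given starting vertices to given destinations in an $n$-vertex graph $G$ without colliding. We study the version that minimizes the total number of edge traversals. In its generalization GCMP, some robots have no destination and only need to get out of the way.

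The problem is NP-hard [16], and a search through all configurations solves it in time $n^{O(k)}$. Whether it is fixed-parameter tractable (FPT) in $k$ has been studied on a sequence of graph classes. Eiben, Ganian and Kanj [3] gave an FPT algorithm for full rectangular grids. Deligkas, Eiben, Ganian, Kanj and Ramanujan [2] gave one parameterized by $k$ plus the treewidth. Most recently, Deligkas, Eiben, Ganian and Kanj [1] handled discretizations of simple polygons. They ask about grids with several holes, conjecture tractability on subgrids and planar graphs, and note that the case of general graphs is unresolved.

**Contributions.** We answer all of these questions.

**Theorem 1.** *GCMP, and hence CMP, can be solved deterministically in time $f(k,h)\cdot n^{O(1)}$ on $K_h$-minor-free graphs. Here $f$ is computable and the exponent is an absolute constant.*

Taking $h=5$ covers planar graphs, and so all subgrids and the main theorem of [1]. Graphs of treewidth $w$ exclude $K_{w+2}$, so Theorem 1 also covers the treewidth result of [2]. Some restriction on $G$ is necessary.

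**Theorem 2.** *CMP is W[1]-hard parameterized by $k$, even if $G$ has maximum degree $4$ and the budget equals the sum of the start–destination distances. Under the Exponential Time Hypothesis, it has no algorithm running in time $f(k)\cdot n^{o(k/\log k)}$.*

**Corollary 3.** *On a minor-closed class $\mathcal C$, both CMP and GCMP are W[1]-hard in $k$ if $\mathcal C$ contains all graphs, and FPT otherwise.*

The algorithm of [1] reduces the treewidth of the input. Ours simplifies the routes of each robot separately, and has four ingredients:

1. an optimal schedule can be organized so that each robot makes boundedly many *stops*;
2. the routes a robot may need are captured by a short list of sparse digraphs, called *roadmaps*;
3. if $G$ excludes a minor, every shortest path meets the possible stops in an order *compatible* with their order in the roadmap;
4. the resulting constraint problem can be solved by branching.

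The excluded minor is used only in the third ingredient.

**Further Related Work.** For the makespan objective, W[1]-hardness in $k$ is known [10], also when robots disappear on arrival [11]. Those results do not apply to our objective, under which waiting is free. Other parameterized studies treat sliding robots [12] and connected target formations [13]. The related Disjoint Shortest Paths problem is FPT on planar graphs [14].

Our main tools are directed flow-augmentation [4] and the Marcus–Tardos theorem [5]. The idea of using flow-augmentation to obtain a constraint problem on ordered domains without large grid patterns is due to Hatzel et al. [7], who applied it to Directed Multicut. Our roadmaps use disjoint undominated connecting paths, an idea that appears for two failures in the reachability preservers of Chakraborty, Chatterjee and Choudhary [8]. Flow-augmentation has also been used for fault-tolerant connectivity oracles [9].

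## 2 Preliminaries

We write $[m]=\{1,\dots,m\}$. A *geodesic* is a shortest path in $G$. We speak of *vertices* of $G$ and of *nodes* of auxiliary digraphs.

**The Motion Planning Problem.** An instance of GCMP consists of an undirected graph $G$, a budget $\ell$, and robots $R_1,\dots,R_k$ with distinct starting vertices $s_i$. The robots of a subset $\mathcal M$ have distinct destinations $t_i$. In CMP, all robots belong to $\mathcal M$.

In each time step, every robot waits or crosses an edge. No two robots may occupy the same vertex or exchange positions along an edge. A *schedule* is a sequence of such steps ending with every robot of $\mathcal M$ at its destination. Its *length* is the total number of edge traversals. The question is whether some schedule has length at most $\ell$. Put $d^*=\sum_{R_i\in\mathcal M}\operatorname{dist}(s_i,t_i)$.

**Parameterized Complexity.** A quantity is *bounded* if it is at most a computable function of the parameters under discussion. A list is *short* if it has at most $g(\log n)^g$ entries for a bounded $g$. A product of boundedly many short lists is short. Since $(\log n)^g\le g'n$ for a bounded $g'$, an FPT algorithm can try every entry of a short list.

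**Known Tools.** Besides Ramsey's theorem and its product version [17], we use the following results.

**Proposition 4** (Dumas, Foucaud, Perez and Todinca [6]). *If the vertices of a graph are covered by $K$ of its shortest paths, then the number of vertices at any given distance from any given vertex is at most a computable function of $K$.*

Consider a digraph with unit capacities, a source $\mathsf s$ and a sink $\mathsf t$. A *star cut* is the set of arcs leaving a set $S$, where $\mathsf s\in S$, $\mathsf t\notin S$, and every node of $S$ is reachable from $\mathsf s$ inside $S$.

**Proposition 5** (Kim, Kratsch, Pilipczuk and Wahlström [4, Theorem 3.2]). *Given such a digraph $\Gamma$ and a parameter $F$, one can compute in FPT time a short list of pairs $(A,\mathcal P)$. Here $A$ is a set of new arcs of infinite capacity, and $\mathcal P$ is a maximum flow in $\Gamma+A$, given as a collection of paths. For every star cut $C$ with $|C|\le F$, some pair satisfies:*

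1. *the same nodes are reachable from $\mathsf s$ in $\Gamma-C$ and in $\Gamma+A-C$;*
2. *the arcs of $C$ whose heads reach $\mathsf t$ in $\Gamma+A-C$ form a minimum cut $C_0$ of $\Gamma+A$;*
3. *each path of $\mathcal P$ contains one arc of $C_0$ and no other arc of $C$.*

**Compatible Maps.** Let $f,g\colon Y\to\mathbb Z$ with $Y$ finite. An *$m$-division* consists of two partitions of $\mathbb Z$, each into at most $m$ intervals, called *rows* and *columns*. A *cell* is the product of a row and a column. It is *occupied* if it contains $(f(y),g(y))$ for some $y\in Y$.

The maps are *$c$-compatible* if, for every $m$, every $m$-division has at most $cm$ occupied cells. They are *compatible* if this holds for a bounded $c$. An *$m$-grid* is an $m$-division with $m^2$ occupied cells. The Marcus–Tardos theorem [5] says that maps with no $d$-grid are $c_d$-compatible, for a computable $c_d$.

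Every map is compatible with itself. Compatibility is preserved by restricting $Y$, by composing either map with a monotone function, and by taking the union of boundedly many domains $Y$. It is also transitive in the following sense.

**Lemma 6.** *Let $f,g$ be compatible and let $g,g'$ be compatible. If $g(y)$ determines $f(y)$, or if $g$ takes each value boundedly many times, then $f,g'$ are compatible.*

*Proof.* The second case reduces to the first by splitting $Y$ into sets on which $g$ is injective.

For the first case, let both pairs be $c$-compatible, and suppose $f,g'$ have an $m$-grid. Choose one element of $Y$ in each cell. Elements with equal $g$-value lie in one row, so there are at most $m$ of them. We can therefore cut the range of $g$ into at most $m$ intervals, each containing at most $2m$ chosen elements.

Suppose the $j$-th interval contains $n_j$ chosen elements, lying in $p_j$ rows and $q_j$ columns. Then $n_j\le p_jq_j$, so
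$$2cm\ \ge\ \sum_j(p_j+q_j)\ \ge\ \sum_j2\sqrt{n_j}\ \ge\ \frac{2m^2}{\sqrt{2m}}.$$
Thus $m\le2c^2$, and the Marcus–Tardos theorem applies. ∎

## 3 Technical Overview

**Preprocessing.** A reduction from [2] lets us assume that every robot travels almost along a geodesic. We then show that boundedly many stops per robot suffice (Section 4). From that point on, all constraints between robots say that a stop of one robot does not lie on a piece of the route of another.

**Step 1: Roadmaps.** To a single robot, the stops of the others are a bounded set of unknown faults. We construct a short list of roadmaps such that, whenever some route avoids the faults, one of the roadmaps contains such a route (Section 5). A roadmap consists of boundedly many families of disjoint paths, called *lanes*, joined by arcs that form no large grid pattern.

**Step 2: Locating the stops.** If a robot can reach a vertex that nobody else uses, it can do its waiting there. Choosing such vertices as early as possible places every stop on, or just after, a small separator. Flow-augmentation puts the candidates in a linear order. A geodesic that visited them in an incompatible order would produce a large clique minor (Section 6).

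**Step 3: Coordination.** A stop avoids a piece of a lane if it is off that lane, or if it lies on the lane before or after the piece. We encode this as an equality that is required only when two lane names agree. Step 2 makes the resulting system tractable (Section 7).

**Hardness.** In general graphs, a geodesic can visit the possible stops of a robot in any order. We use this freedom to encode arbitrary binary relations (Section 8).

## 4 Initial Setup

We use the following reduction [2, Theorem 15 of the full version], in the form stated in [1, Section 4].

**Proposition 7.** *There is a constant $c_0$ for which the following holds. In FPT time with respect to $k$, an instance of GCMP can be reduced to boundedly many instances such that the input is a yes-instance if and only if one of them is. Each has at most $k$ robots, its graph is a subgraph of $G$, and it has a schedule whose length exceeds its own value of $d^*$ by at most $c_0k^5$.*

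It therefore suffices to solve instances with $\ell\le d^*+\lambda$ in FPT time with respect to $k,h,\lambda$. We fix such an instance until the end of Section 7.

A move of $R_i$ is *tight* if it increases the distance from $s_i$. A sequence of tight moves traces a geodesic, which we call a *tight path*. If $R_i$ is at $v$ after $\tau$ moves, its *slack* is $\tau-\operatorname{dist}(s_i,v)$. Tight moves preserve the slack and all other moves increase it. In a schedule of length at most $\ell$, the slack never exceeds $\lambda$.

A *plan* consists of a walk $W_i=(W_i(0),\dots,W_i(L_i))$ for each robot, with the required endpoints, and a sequence of *progress vectors* increasing coordinatewise from $0$ to $(L_1,\dots,L_k)$. Each step of this sequence is either *solo*, meaning that only one coordinate changes, or *unit*, meaning that each coordinate grows by at most one. The plan is *valid* if:

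- at each progress vector, the robots occupy distinct vertices;
- in a solo step, the moving robot avoids the vertices occupied by the others;
- in a unit step, no two robots exchange positions.

Every schedule is a valid plan, and every valid plan gives a schedule of length $\sum_iL_i$. A valid plan is *optimal* if no schedule is shorter. The *stops* of $R_i$ are the values taken by the $i$-th coordinate, and its *stop vertices* are the corresponding vertices of $W_i$.

**Lemma 8.** *There is a bounded $\mu$ such that every schedule of length at most $\ell$ can be turned into a valid plan with the same walks and at most $\mu$ stops per robot.*

*Proof.* At most $k\lambda$ time steps contain a move that is not tight. It suffices to treat a period between such steps, during which every robot follows a geodesic. Take a valid plan for this period with the same subwalks and the fewest steps.

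Let $c_i^p$ be the position of $R_i$ at the $p$-th progress vector, and let $W_i[p,q]$ be its path from $c_i^p$ to $c_i^q$. Color each triple $p<q<r$ by recording, for all $i,j$:

- whether $c_i^p=c_i^q$;
- whether $c_i^x\in W_j[y,z]$, for all $x,y,z\in\{p,q,r\}$ with $y<z$.

Put $m=k+5$. If the plan is long enough, Ramsey's theorem gives $m+1$ indices all of whose triples have the same color. Rename them $1,\dots,m+1$. Between indices $1$ and $m$, each robot either stays put or advances between every two indices. Robots of the first kind obstruct nobody, and we ignore them.

For distinct $i,j$, write $j\to i$ if $c_j^2,c_i^2,c_j^3,c_i^3,\dots,c_j^{m-1},c_i^{m-1}$ lie in this order on some geodesic, where consecutive terms may coincide. We claim that
$$c_i^1\in W_j[1,m]\ \text{ or }\ c_j^m\in W_i[1,m]\quad\Longrightarrow\quad j\to i.\tag{1}$$
If $c_i^1\in W_j[2,m]$, homogeneity puts $c_i^1$ in both $W_j[2,3]$ and $W_j[4,5]$, which are disjoint. So the first hypothesis gives $c_i^1\in W_j[1,2]$, and hence $c_i^q\in W_j[q,q+1]$ for all $q<m$. Symmetrically, the second gives $c_j^q\in W_i[q-1,q]$ for $1<q\le m$. This proves (1).

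The relation $\to$ is acyclic. Indeed, let $j_1\to j_2\to\dots\to j_r$ with $r\le k+1$. By induction on $r$, some geodesic visits $c_{j_1}^2,\dots,c_{j_r}^2,c_{j_r}^{m-r}$ in this order. For the inductive step, replace its last part by a geodesic with the same ends that passes through $c_{j_{r+1}}^2$ and $c_{j_{r+1}}^{m-r-1}$. A cycle would thus give a geodesic that leaves $c_{j_1}^2$ and returns to it.

Now move the robots from index $1$ to index $m$ one at a time, with $R_i$ before $R_j$ whenever $j\to i$. By (1) this is valid. It replaces at least $m-1$ steps by at most $k$, a contradiction. ∎

We guess the lengths $L_i$ in an optimal schedule, subject to $\sum_iL_i\le\ell$. There are at most $(\lambda+1)^k$ choices.

The *travel graph* $D_i$ has a node $(v,\tau)$ whenever $\tau\le L_i$ and $0\le\tau-\operatorname{dist}(s_i,v)\le\lambda$. This node has *vertex* $v$, *level* $\tau$ and *slack* $\tau-\operatorname{dist}(s_i,v)$. There is an arc $(u,\tau)\to(v,\tau+1)$ whenever $uv\in E(G)$. We add a source $\mathsf s$ with an arc to $(s_i,0)$. We also add a sink $\mathsf t$, with an arc from $(t_i,L_i)$ if $R_i\in\mathcal M$, and from every node of level $L_i$ otherwise. Thus $D_i$ is acyclic, and we view the walks of $R_i$ as its $\mathsf s$–$\mathsf t$ paths.

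If both ends of a tight path have nodes of slack $j$, then so do all its vertices. These nodes form a directed path, which we call its *copy at slack $j$*.

## 5 Labelings and Roadmaps

In this section, $D$ is any acyclic digraph with designated nodes $\mathsf s$ and $\mathsf t$. A *separator* is a set $Z\subseteq V(D)\setminus\{\mathsf s,\mathsf t\}$ meeting every $\mathsf s$–$\mathsf t$ path. We write $R(Z)$ for the set of nodes reachable from $\mathsf s$ in $D-Z$.

A *labeling* is a map $\varphi\colon V(D)\to\{0,1,\dots\}\cup\{\infty\}$. It has *width at most $F$* if, for each finite $a$, the set $\{\varphi\le a\}$ has at most $F$ out-neighbors outside itself. It is *rooted* if every node $v$ of finite label is reachable from $\mathsf s$ inside $\{\varphi\le\varphi(v)\}$.

For a labeling $\varphi$, let $\varphi^*(v)$ be the minimum, over all $\mathsf s$–$v$ paths, of the largest label on the path. Then $\varphi^*\ge\varphi$, and $\varphi^*$ is rooted and has no larger width. Merging consecutive finite labels preserves both rootedness and the width bound.

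**Lemma 9.** *Given $D$ and $F$, one can compute in FPT time a short list of pairs $(\varphi,X)$. Here $\varphi$ is a rooted labeling of width at most $F$ that is finite and injective on $X\subseteq V(D)\setminus\{\mathsf s,\mathsf t\}$. Whenever $Z$ is a separator of size at most $F$ and $Z\setminus\{z\}$ is not a separator, some pair satisfies:*

1. *$z\in X$, and $\varphi<\varphi(z)$ on $R(Z)$;*
2. *every $x\in X$ with $\varphi(x)<\varphi(z)$ belongs to $R(Z)$.*

*Proof.* Split each node $v\ne\mathsf s,\mathsf t$ into an arc $v^-\to v^+$, and put $v^\pm=v$ for the source and sink. Apply Proposition 5 and discard the flows of value greater than $F$. We produce one pair for each remaining $(A,\mathcal P)$ and each $P\in\mathcal P$.

Call a set containing $\mathsf s$ but not $\mathsf t$ a *minimum side* if its leaving arcs in the augmented graph form a minimum cut. Minimum sides are closed under union, and $P$ leaves each of them exactly once.

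Let $x_1,\dots,x_m$ be the nodes whose split arcs lie on $P$ and leave some minimum side, in their order along $P$. Let $S_j$ be the largest minimum side left by the arc of $x_j$. The arc of $x_{j+1}$ leaves $S_j\cup S_{j+1}$, so $S_j\subseteq S_{j+1}$. Let $S_{m+1}$ contain all nodes, and define
$$\varphi(v)=\min\{j\ge0: v^+\in S_{j+1}\}.$$
Then $\varphi(x_j)=j$. Each outside out-neighbor $u$ of $\{\varphi\le j\}$ gives an arc that leaves $S_{j+1}$ and has head $u^-$ or $u^+$. So $\varphi$ has width at most $F$. We output $\varphi^*$ and $X=\{x_j:\varphi^*(x_j)=j\}$.

Given $Z$ and $z$, the split arcs of those nodes of $Z$ that have an in-neighbor in $R(Z)$ form a star cut $C$. Take the pair that Proposition 5 provides for $C$. Some $\mathsf s$–$\mathsf t$ path meets $Z$ only in $z$, so the arc of $z$ belongs to $C_0$. Let $P$ be the flow path containing it, and write $z=x_j$.

The source side of $C_0$ is contained in $S_j$. Hence $\varphi<j$ on $R(Z)$. It follows that $\varphi^*<j$ on $R(Z)$ and $\varphi^*(z)=j$. The part of $P$ before the arc of $z$ avoids $C$, so Proposition 5(1) gives $x_1,\dots,x_{j-1}\in R(Z)$. ∎

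**Definition 10.** A *roadmap of complexity $c$* for $D$ is a digraph $N$ whose nodes are integers, together with a source, a sink and a *projection* $\pi\colon V(N)\to V(D)$. The projection preserves arcs, source and sink. In addition:

- the nodes are partitioned into at most $c$ ordered *layers*, and $\pi$ is injective on each;
- each layer induces disjoint directed paths, called *lanes*, each numbered by consecutive increasing integers;
- every other arc goes from an earlier layer to a later one;
- out-degrees are at most $c$, and the maps "tail" and "head" on the set of arcs are $c$-compatible.

**Lemma 11.** *Let $\varphi$ be a rooted labeling of width at most $F$ of a roadmap of complexity $c$. On the nodes of finite label, $\varphi$ is compatible with the identity, with a constant depending only on $c$ and $F$.*

*Proof.* We prove the statement for the first $j$ layers by induction on $j$, for all such labelings at once. Fix an $m$-division. Merge the labels within each row, obtaining a rooted labeling $\gamma$ of width at most $F$ whose finite values lie in $[m]$. By induction it suffices to count the cells occupied by layer $j$.

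Cut the lanes of this layer into maximal *segments* of constant finite $\gamma$-label. Segments are disjoint intervals of integers. So they occupy at most $m-1$ more cells than their first nodes do.

Let $v$ be the first node of a segment, other than the source. By rootedness, $v$ has an in-neighbor $v'$ with $\gamma(v')\le\gamma(v)$. At most $Fm$ nodes have an in-neighbor of smaller label. For each remaining $v$ we have $\gamma(v')=\gamma(v)$, so $v'$ lies in an earlier layer by maximality of the segment.

On these remaining nodes, $\gamma(v)$ is determined by $v'$, and is compatible with $v'$ by induction. Also, $v'$ is compatible with $v$ by Definition 10. Lemma 6 shows that they occupy at most $c'm$ cells for a bounded $c'$. ∎

**Theorem 12.** *Given $D$ and $F$, one can compute in FPT time a short list of roadmaps of bounded complexity with the following property. If $|Z|\le F$ and $D-Z$ has an $\mathsf s$–$\mathsf t$ path, then some listed roadmap has a source–sink path whose projection avoids $Z$.*

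*Proof.* For $F=0$, take one $\mathsf s$–$\mathsf t$ path, if there is one. For $F>0$, keep the list for $F-1$, whose roadmaps have complexity at most $c$, and extend it as follows.

*Construction.* For each $a\in[F]$, choose in all possible ways:

- a roadmap $N_a$ from the old list;
- a pair $(\varphi_a,X_a')$ from Lemma 9 for $N_a$, with bound $cF$;
- a pair $(\psi_a,X_a'')$ from Lemma 9 for the reverse of $N_a$, with the same bound.

Let $X_a$ consist of those $x\in X_a'\cap X_a''$ for which no node of $X_a'\cap X_a''$ has both smaller $\varphi_a$-label and smaller $\psi_a$-label. Put $N_0=N_{F+1}=N_1$. Let $X_0$ contain only its source and $X_{F+1}$ only its sink, each with label $0$. Let $E$ be the union of the projections of $X_0,\dots,X_{F+1}$.

Next choose $a,b\in\{0,\dots,F+1\}$, again in all possible ways. Call $(x,y)\in X_a\times X_b$ *linked* if $D$ has a nontrivial $\pi(x)$–$\pi(y)$ path whose interior avoids $E$. A pair $(x',y')$ *dominates* a different pair $(x,y)$ if $\varphi_a(x')\le\varphi_a(x)$ and $\varphi_b(y')\ge\varphi_b(y)$.

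The linked pairs dominated by no other linked pair can be listed as $(x_1,y_1),\dots,(x_m,y_m)$ so that both $\varphi_a(x_j)$ and $\varphi_b(y_j)$ strictly increase. Choose a witnessing path $J_j$ for each. Their interiors are disjoint: if those of $J_j$ and $J_{j'}$ met for $j<j'$, then $(x_j,y_{j'})$ would be linked and would dominate $(x_j,y_j)$.

The new roadmap consists of a copy of $N_a$, then a layer whose lanes are the nonempty interiors of $J_1,\dots,J_m$, then a disjoint copy of $N_b$. Nodes are numbered in this order. We join $x_j$ to $y_j$ through the interior of $J_j$, or by one arc if the interior is empty. The source is that of $N_a$ and the sink is that of $N_b$.

*Complexity.* Out-degrees grow by at most one. By Lemma 11, the index $j$ is compatible with $x_j$ and with $y_j$. The ends of the new lanes are monotone in $j$. By Lemma 6, tails and heads of the new arcs are compatible. So the complexity is bounded.

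*Correctness.* Let $Z=\{z_1,\dots,z_F\}$ be as in the statement, and suppose no old roadmap works for $Z$. For each $a$, choose an old roadmap $N_a$ with a path whose projection avoids $Z\setminus\{z_a\}$. Then $\pi^{-1}(Z)$ is a separator of $N_a$ of size at most $cF$. Since $D$ is acyclic, the path meets this separator in exactly one node $\tilde z_a$, which projects to $z_a$. Choose both pairs from Lemma 9 for this separator and this node.

Call a node of $N_a$ *early* if it is reachable from the source while avoiding $\pi^{-1}(Z)$. Call it *late* if it reaches the sink while avoiding that set. No node is both. In $X_a'\cap X_a''$, nodes with smaller $\varphi_a$-label than $\tilde z_a$ are early, and nodes with smaller $\psi_a$-label are late.

It follows that $\tilde z_a\in X_a$. Every other $x\in X_a$ is early or late, since otherwise $\tilde z_a$ would have excluded $x$ from $X_a$. Consequently $Z\subseteq E$, and every node of $E\setminus Z$ has an early or late preimage in some $X_a$.

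Follow an $\mathsf s$–$\mathsf t$ path in $D-Z$, and choose such a preimage for each node of $E$ on it. Use the early node in $X_0$ for $\mathsf s$ and the late node in $X_{F+1}$ for $\mathsf t$. Two consecutive choices form a linked pair $(x,y)\in X_a\times X_b$ with $x$ early and $y$ late.

Within each set $X_a$, the early nodes form an initial segment in the order of $\varphi_a$, and the late nodes form a final segment. So some undominated pair $(x_j,y_j)$ also has $x_j$ early and $y_j$ late. The interior of $J_j$ avoids $E\supseteq Z$, and the roadmap built for $a,b$ contains the required path. ∎

## 6 Locating the Stops

We first show that the constraints on one robot can be replaced by a bounded set of forbidden nodes.

**Lemma 13.** *There is a bounded $F$ for which the following holds. Take an optimal plan with walks in the travel graphs and at most $\mu$ stops per robot, and fix a robot $R_i$. There is such a plan with the same walks and stops for all other robots, and a set $Z$ of at most $F$ nodes of $D_i$ avoided by the walk of $R_i$, such that:*

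1. *replacing the walk of $R_i$ by any $\mathsf s$–$\mathsf t$ path of $D_i-Z$, with the same progress vectors, gives a valid plan;*
2. *for each stop $\tau$ of $R_i$, some separator of size at most $F$ consists of nodes of $Z$ and nodes of levels $\tau-1$ and $\tau$.*

*Proof.* Among the permitted plans, choose one that minimizes the number of stops of $R_i$, and subject to that, their sum. Let $W$ be the path of $R_i$ in $D_i$, and let $W(\tau)$ denote its node of level $\tau$.

Let $U$ be the set of vertices visited by the $k$ robots. Call a node *private* if its vertex is outside $U$. Let $Y_\tau$ be the set of nodes of level $\tau$ that are reachable from $\mathsf s$ by a path with no private node, and put $Y_{-1}=\emptyset$.

The graph $G[U]$ is covered by at most $k(\lambda+1)$ geodesics, which are also shortest paths in $G[U]$. In that graph, the vertices of $Y_\tau$ are at distance between $\tau-\lambda$ and $\tau$ from $s_i$. So $|Y_\tau|$ is bounded by Proposition 4.

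Let $B$ be the set of nodes outside $W$ whose vertex is a stop vertex of another robot. Then $|B|\le k\mu(\lambda+1)$. Define
$$Z=B\cup\bigcup_{\tau\text{ a stop of }R_i}\bigl(Y_\tau\setminus\{W(\tau)\}\bigr).$$

**Claim.** *If an $\mathsf s$–$\mathsf t$ path $W'$ avoids $B$ and $W'(\tau)\ne W(\tau)$ for a stop $\tau$, then $W'(\tau-1)\in Y_{\tau-1}$.*

Let $\alpha<\tau<\beta$ be the levels nearest to $\tau$ at which $W$ and $W'$ agree, where the sink has level $L_i+1$. If no $W'(\rho)$ with $\alpha<\rho<\tau$ is private, follow $W$ up to level $\alpha$ and then $W'$; this proves the claim. Suppose therefore that such a node $W'(\rho)$ is private.

Assume first that $\beta\le L_i$. We reroute $R_i$ along $W'$ between $\alpha$ and $\beta$. Let $p$ be the step in which its progress first exceeds $\alpha$, and $p'$ the step in which it first becomes at least $\beta$. Since $\tau$ is a stop, $p$ precedes $p'$.

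- If $p$ is solo, let it end at $\rho$. Otherwise, insert a solo step from $\alpha$ to $\rho$ just before it.
- If $p'$ is solo, let it start at $\rho$. Otherwise, insert a solo step from $\rho$ to $\beta$ just after it.
- In between, $R_i$ waits at $W'(\rho)$.

The new nodes avoid all stop vertices of the other robots, and no other robot visits the waiting vertex. So the plan is valid. All stops of $R_i$ strictly between $\alpha$ and $\beta$, including $\tau$, have been replaced by the single stop $\rho<\tau$. This contradicts our choice of plan.

If $\beta=L_i+1$, then $R_i$ has no destination. We move it to $W'(\rho)$ in the same way and leave it there. This shortens the schedule, contradicting optimality. The claim follows.

By the claim, $Z\cup Y_{\tau-1}\cup\{W(\tau)\}$ is a separator, which proves (2).

For (1), let $W'$ avoid $Z$. At a stop $\tau$ with $W'(\tau)\ne W(\tau)$, we have $W'(\tau-1)\in Y_{\tau-1}$ and $W'(\tau)\notin Y_\tau$. So $W'(\tau)$ is private. Thus every stop of $R_i$ is either unchanged or at a vertex that no other robot visits. Moreover, every changed node avoids the stop vertices of the others. All three validity conditions are preserved. ∎

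The next lemma is the only place where the excluded minor is used. For a vertex $q$ on a geodesic $Q$, let $\operatorname{pos}_Q(q)$ be its position along $Q$.

**Lemma 14.** *Let $G$ be $K_h$-minor-free, let $Q$ be a geodesic, and let $\varphi$ be a rooted labeling of $D_i$ of width at most $F$. Consider all pairs $(x,q)$, where $x\ne\mathsf s,\mathsf t$ has finite label and $q\in V(Q)$ is equal or adjacent to the vertex of $x$. On these pairs, $\varphi(x)$ and $\operatorname{pos}_Q(q)$ are compatible, with a constant depending only on $h,F,\lambda$.*

*Proof.* Suppose there is an $m$-grid; we bound $m$. Merge labels so that row $a$ has label $a$. The columns cut $Q$ into disjoint subpaths $Q_1,\dots,Q_m$.

An *array of order $r$* consists of $r$ rows, $r$ columns, and a directed path $P_{ab}$ in $D_i-\{\mathsf s,\mathsf t\}$ for each chosen row $a$ and column $b$, such that:

- all nodes of $P_{ab}$ have label $a$;
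- the paths of each row start at a common node;
- the last vertex of $P_{ab}$ is in, or adjacent to, $Q_b$.

For $a\ge2$, each cell $(a,b)$ supplies a node that is reachable from $\mathsf s$ inside $\{\varphi\le a\}$. Since $\varphi(\mathsf s)=1$, the maximal suffix of label $a$ on such a path starts at one of the at most $F$ out-neighbors of $\{\varphi<a\}$. Color the cell by the index of this out-neighbor. The product Ramsey theorem gives arrays whose order tends to infinity with $m$.

It remains to bound the order of an array. We do this for arrays all of whose nodes have slack at least $\delta$, by downward induction on $\delta$. There are none for $\delta>\lambda$.

Take an array of large order. By choosing an out-tree in the union of each row, we may assume that two paths in one row share a prefix and no other node. Let $P_{ab}^j$ be the tight path in $G$ traced by the nodes of slack $j$ on $P_{ab}$; it may be empty.

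By the product Ramsey theorem, we pass to a large subarray that is homogeneous in the following sense. Whether $P_{ab}^j$ meets $P_{a'b'}^{j'}$, and whether it meets $Q_{b'}$, depends only on $j,j'$ and on the relative orders of $a,a'$ and of $b,b'$. Let $r$ be the order of this subarray.

**Case 1: some $P_{ab}^j$ meets $Q_{b'}$ with $b'\ne b$.** For one of the two extreme columns $b_0$, every $P_{ab_0}^j$ meets $Q_b$ for every other chosen column $b$. Fix two rows $a<a'$. Choose a vertex of $P_{ab_0}^j$ in each of the two outermost of these subpaths $Q_b$.

These two vertices lie on a tight path. So the part of the geodesic $Q$ between them is also tight, in the appropriate direction. Its copy at slack $j$ runs through $r-3$ of the chosen subpaths, and has a node of label $a$ and a node of label $a'$ in each. It therefore steps out of $\{\varphi\le a\}$ at least $\lfloor(r-3)/2\rfloor$ times, onto distinct nodes. Hence $r\le2F+4$.

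**Case 2: some $P_{ab}^j$ meets $P_{a'b'}^{j'}$ with $b\ne b'$ and $j<j'$.** By homogeneity, we may take $b$ to be an extreme column and, if $a\ne a'$, take $a$ to be an extreme row. Delete one column and one row accordingly. Then for every remaining row $a$ there is a single tight path $T_a$ that meets $P_{ab}^{j'}$ for all remaining columns $b$.

Take the copy at slack $j'$ of the part of $T_a$ between its first and last meeting points. The meeting points have label $a$ on this copy. Every gap between two maximal subpaths of label $a$ requires a step out of $\{\varphi\le a\}$ or out of $\{\varphi\le a-1\}$. So there are at most $2F+1$ such subpaths.

By the product Ramsey theorem, we pass to a large subarray in which, for each row $a$, one such subpath meets every $P_{ab}$. Replace $P_{ab}$ by the path that follows this subpath from its first node to a meeting point, and then continues along $P_{ab}$. The result is an array all of whose nodes have slack at least $j'>\delta$. Its order is bounded by induction, and hence so is $r$.

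**Case 3: neither case applies.** Then $P_{ab}$ meets no chosen $Q_{b'}$ with $b'\ne b$. Also, two paths from different columns can share a vertex of $G$ only by sharing a node. That node has a single label, so the two paths lie in the same row.

Call a node *shared* if it lies on two paths of the array. Let $A_a$ be the set of vertices of the shared nodes in row $a$. Let $B_b$ consist of $V(Q_b)$ and the vertices of the unshared nodes in column $b$.

On each path, the shared nodes form a nonempty prefix and the unshared nodes form a suffix. So each $A_a$ and each $B_b$ is connected in $G$. By the first paragraph of this case, the sets $B_b$ are pairwise disjoint. A vertex of $A_a$ lies on paths from two different columns, so the same paragraph excludes it from every $B_b$ and from every other $A_{a'}$. Finally, $P_{ab}$ shows that $A_a$ is adjacent to $B_b$. We obtain a $K_{r,r}$ minor, so $r<h$. ∎

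We now combine these results. A roadmap node inherits its vertex, level and slack from its projection.

**Theorem 15.** *For each robot $R_i$, one can compute in FPT time a short list of pairs $(N,P)$, where $N$ is a roadmap of bounded complexity for $D_i$ and $P\subseteq V(N)$, with the following properties.*

1. *For every geodesic $Q$, on the nodes of $P$ whose vertex lies on $Q$, the identity is compatible with the position of that vertex along $Q$.*
2. *If there is an optimal schedule with the guessed lengths, then there is a valid plan with at most $\mu$ stops per robot and a listed pair $(N_i,P_i)$ for each robot, such that the walk of $R_i$ is the projection of a source–sink path of $N_i$ whose nodes at the stops lie in $P_i$.*

*Proof.* Take $F$ from Lemma 13. Let $N$ be a roadmap from Theorem 12, of complexity $c$, and let $(\varphi,X)$ be a pair from Lemma 9 for $D_i$. Then $\psi=(\varphi\circ\pi)^*$ is a rooted labeling of $N$ of width at most $cF$. Put
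$$\tilde X=\{x\in V(N):\ \pi(x)\in X,\ \psi(x)=\varphi(\pi(x))\}.$$
Let $P(\varphi,X)$ consist of $\tilde X$ and its out-neighbors, omitting preimages of $\mathsf t$. We list all pairs $(N,P)$ in which $P$ is a union of at most $\mu$ such sets.

For (1), it suffices to treat one set $P(\varphi,X)$. For each of its nodes $u$, choose $x(u)\in\tilde X$ that is equal to $u$ or is an in-neighbor of $u$. The maps $u$ and $x(u)$ are compatible by Definition 10. The maps $x(u)$ and $\psi(x(u))$ are compatible by Lemma 11. So $u$ and $\psi(x(u))$ are compatible by Lemma 6.

By Lemma 14, $\psi(x(u))=\varphi(\pi(x(u)))$ is compatible with the position of the vertex of $u$ along $Q$. Since $\varphi$ is injective on $X$, this map takes each value at most $c(c+1)$ times. Lemma 6 now gives (1).

For (2), start with the plan of Lemma 8 and process the robots in turn. For $R_i$, apply Lemma 13. Theorem 12 gives a roadmap $N$ with a source–sink path $\tilde W$ whose projection $W'$ avoids $Z$. Let $R_i$ follow $W'$.

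For each stop $\tau$, take an inclusion-minimal separator $C$ inside the one given by Lemma 13(2). Let $z$ be the first node of $W'$ in $C$. It has level $\tau-1$ or $\tau$. Choose $(\varphi,X)$ from Lemma 9 for $C$ and $z$. All earlier nodes of $W'$ lie in $R(C)$, so they have smaller labels than $z$. Hence the preimage of $z$ on $\tilde W$ belongs to $\tilde X$, and the node of level $\tau$ on $\tilde W$ belongs to $P(\varphi,X)$.

Processing a robot changes neither the walks nor the stops of the others. So at the end, (2) holds for all robots at once. ∎

## 7 Putting it Together

A *guarded system* has variables whose domains are finite sets of integers. Each constraint involves two distinct variables $x,y$. It specifies *class maps* $\kappa_x,\kappa_y$ and integer-valued *key maps* $f_x,f_y$ on their domains, and requires
$$\kappa_x(x)=\kappa_y(y)\quad\Longrightarrow\quad f_x(x)=f_y(y).$$
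Constant class maps give ordinary equalities. The system is *$c$-tame* if each key map, restricted to any one class of its class map, is $c$-compatible with the identity. The *size* of the system is the sum of its domain sizes.

**Lemma 16.** *A $c$-tame guarded system with at most $m$ variables and at most $m$ constraints can be solved in FPT time with respect to $c+m$.*

*Proof.* A constraint is *active* if all values of both its variables have one and the same class. An active constraint is an equality of keys. We use recursion on the potential
$$\#\text{variables}+\#\text{active constraints}+2\cdot\#\text{inactive constraints}.$$
Recursive calls only shrink domains and delete variables or constraints, so they preserve tameness. Systems with one variable or an empty domain are trivial. Otherwise, consider the graph that the active constraints form on the variables.

**Case 1: the graph is disconnected.** Partition the variables into nonempty sets $A,B$ with no active constraint between them. Recursively solve the subsystem on $A$. If it has no solution, reject. Otherwise, let $\sigma$ be a solution.

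For each constraint $e$ between $x\in A$ and $y\in B$, put $\kappa_e=\kappa_x(\sigma(x))$ and make two recursive calls on the whole system. In both, restrict $y$ to class $\kappa_e$. In the first, restrict $x$ to that class too, which makes $e$ active. In the second, restrict $x$ to the other classes and delete $e$.

If all these calls fail, then in every solution, each such variable $y$ avoids the class $\kappa_e$. Impose these restrictions and recursively solve the subsystem on $B$. Any solution of it combines with $\sigma$.

**Case 2: the graph is connected.** By bounded branching, we grow a set $S$ of variables. We maintain a distinguished active constraint $e$ and, for each $v\in S$, a map $g_v$ on the domain of $v$ that is compatible with the identity. The invariant is that every solution survives in some branch where all the values $g_v(v)$ equal the common key of $e$. Start with any active constraint, its two variables and its key maps.

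Let $e'$ be an active constraint between $y\in S$ and $y'\notin S$, with keys $f_y,f_{y'}$. By Lemma 6, $g_y$ and $f_y$ are $c'$-compatible for a bounded $c'$. View the pairs $(g_y(u),f_y(u))$, for $u$ in the domain of $y$, as edges of a simple bipartite graph.

By compatibility, every subgraph with $r$ vertices has at most $c'r$ edges. Repeatedly removing a vertex of minimum degree gives an orientation of out-degree at most $2c'$. So the edges can be partitioned into boundedly many graphs of partial functions $\eta$, each in one of the two directions. Branch on $\eta$.

- If $\eta$ maps $f_y$-values to $g_y$-values, put $g_{y'}=\eta\circ f_{y'}$.
- Otherwise, replace $g_v$ by $\eta\circ g_v$ for every $v\in S$, put $g_{y'}=f_{y'}$, and distinguish $e'$ instead of $e$.

Delete the values at which these maps are undefined, and add $y'$ to $S$. The new maps are compatible with the identity by Lemma 6, and the invariant is preserved.

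Once $S$ contains all variables, make one recursive call for each value $a$ taken by the maps $g_v$. In this call, restrict every variable $v$ to $g_v^{-1}(a)$, restrict the variables of $e$ to key $a$, and delete $e$. Within one branch, these calls have disjoint domains.

In both cases, every recursive call has smaller potential, and the total size of the calls is at most a bounded multiple of the current size. The depth of the recursion is at most $3m$. Hence the total size of all systems examined is a bounded multiple of the input size. ∎

**Proof of Theorem 1.** Apply Proposition 7, guess the lengths $L_i$, and choose a pair $(N_i,P_i)$ from Theorem 15 for each robot. On a yes-instance, some choice admits a plan as in Theorem 15(2). Call this plan the *target*.

Remove the source and sink from each target path. Cut the rest whenever the lane or the slack changes, and also immediately before and after each stop. This gives boundedly many *stretches*, with each stop forming a stretch by itself. We guess:

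- the number of stretches of each robot, their layers and slacks, and which of them are stops;
- the sequence of steps, recording whether each is solo or unit and which robots advance to their next stop.

*Variables.* For each stretch, introduce variables $x,y$ for its first and last nodes. Their domain is the set of nodes of $N_i$ with the guessed layer and slack. For a stop, restrict the domain to $P_i$. Restrict the very first variable of $R_i$ to out-neighbors of the source, and the very last to in-neighbors of the sink.

*Order constraints.* Write $x<_r y$ for the equality $\lfloor x/2^r\rfloor+1=\lfloor y/2^r\rfloor$. It implies $x<y$. Conversely, if $0\le x<y$, then $x<_r y$ holds when $r$ is the highest bit in which they differ. We number the nodes of each roadmap consecutively from $1$, so the possible values of $r$ form a short list. Both sides of the equality are monotone functions.

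*Constraints within a robot.* Require the two variables of a stretch to lie in the same lane, using the first node of the lane as key. Require $x=y$ or $x<_r y$ according to a guess, with $x=y$ for stops. For consecutive stretches, guess an index $j$ and require the first node of the later stretch to be the $j$-th out-neighbor of the last node of the earlier one. Values with no $j$-th out-neighbor are deleted. All these keys are compatible with the identity, by monotonicity or by Definition 10.

*Constraints between robots.* For each stretch of a robot $R_i$ and each stop of another robot $R_{i'}$, guess whether the stop vertex lies on that stretch in the target. If it does not, add a constraint as follows.

Let $x,y$ be the variables of the stretch, and let $u$ be a variable of the stop. Let $\nu(u)$ be the node of $N_i$ that has the vertex of $u$ and the layer and slack of the stretch. There is at most one such node. The class of $u$ is the lane containing $\nu(u)$. If $\nu(u)$ does not exist, give $u$ a special class and key $0$. The class of $x$ or $y$ is its own lane. Guess $r$ and one of the two constraints
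$$\text{same class}\ \Rightarrow\ \nu(u)<_r x,\qquad\qquad\text{same class}\ \Rightarrow\ y<_r\nu(u).$$
Either one keeps the stop vertex off the stretch, and the target satisfies one of them for some $r$.

These constraints are tame. The nodes of a given slack on a given lane trace a geodesic $Q$. On the corresponding class, $\nu(u)$ is monotone in the position of the vertex of $u$ along $Q$. Since $u\in P_{i'}$, Theorem 15(1) applies.

*Correctness.* The guesses form a short list. For each one, solve the system by Lemma 16, and accept if the solution describes a valid plan. We therefore never accept a no-instance.

For the correct guess, the target is a solution, so some solution is found. It describes source–sink paths, and hence walks of lengths $L_i$. Unit steps remain unit steps, because the stops involved are consecutive stretches. Every violation of validity consists of one or two incidences between a stop vertex of one robot and a stretch of another. Each such incidence in the solution also occurs in the target, which is valid. So the solution is valid, and we accept. ∎

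## 8 Hardness on General Graphs

We prove Theorem 2 by a reduction from Partitioned Subgraph Isomorphism, in the following form. We are given a graph $\Pi$ without isolated vertices and a nonempty relation $E_{ij}\subseteq[q]\times[q]$ for each edge $ij$. We must choose values $v_i\in[q]$ such that $(v_i,v_j)\in E_{ij}$ for every edge.

With $m=|E(\Pi)|$, this problem is W[1]-hard in $m$, as it contains Multicolored Clique. Under the Exponential Time Hypothesis, it cannot be solved in time $f(m)\,q^{o(m/\log m)}$ [15]. Our reduction takes polynomial time and uses $O(m)$ robots.

We first construct a *core* graph, in which robots appear and disappear during prescribed time slots. We then enforce the slots using ordinary robots.

### 8.1 The Core

A *corridor* is a path, drawn from left to right. It consists of a left margin of ten vertices, a sequence of *blocks* of equal size at least three, and a right margin of ten vertices. For a corridor $A$, let $A^-(x)$ and $A^+(x)$ be the first and last vertices of block $x$.

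A *ladder* from $A$ to a corridor $B$ of the same shape has two new paths of length $2L$ for each $x$. The *right rung* joins $A^-(x)$ to $B^+(x)$, and the *left rung* joins $A^+(x)$ to $B^-(x)$. A *right runner* of the ladder travels from the left margin of $A$ to the right margin of $B$. A *left runner* travels from the right margin of $A$ to the left margin of $B$.

The core is built as follows.

1. For each edge $ij$, create corridors $A_{ij}$, $A_{ji}$ and $B_{ij}=B_{ji}$. Each has one block of size three for every element of $E_{ij}$, in a common order. Add ladders from $A_{ij}$ and from $A_{ji}$ to $B_{ij}$. Let $\Delta$ bound the lengths of all these corridors.
2. For each ordered adjacent pair $(i,j)$, create a corridor $C_{ij}$ with $q$ blocks of a common, sufficiently large size. For each $i$, order its neighbors $j$ and add a ladder from each $C_{ij}$ to the next.
3. For each ordered adjacent pair $(i,j)$ and each element $x$ of its relation, choose an edge of $C_{ij}$, called a *passing place*. It lies in the block given by the value of $x$ at $i$, and avoids the two end vertices of that block. Passing places on one corridor are more than $\Delta$ apart. Delete the midpoint of right rung $x$ in the ladder from $A_{ij}$, and join each of its two former neighbors to both ends of the passing place.

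Let $L$ be ten times the maximum length of a corridor.

There are nine consecutive time slots. A robot with slots $(a,b)$ enters the core at its start during slot $a$, and leaves the core from its end during slot $b$.

| Robot | Route | Slots |
|---|---|---|
| guard of each $A_{ij}$ | left margin to right margin | $(1,9)$ |
| guard of each $B_{ij}$ | right margin to left margin | $(1,9)$ |
| opener of each ladder from an $A_{ij}$ | right runner | $(2,2)$ |
| marker of each such ladder | right runner | $(3,7)$ |
| two helpers of each such ladder | right runners | $(4,4)$ and $(6,6)$ |
| closer of each such ladder | left runner | $(8,8)$ |
| two testers of each ladder between $C$-corridors | one right and one left runner | $(5,5)$ |

All starts and ends are distinct margin vertices; no margin needs more than nine. In each margin, the guard's endpoint is nearest to the blocks, followed by those of the markers, and then by the rest.

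**Lemma 17.** *A guard's only shortest route stays on its corridor. The shortest routes of a right (left) runner are exactly those that go directly along the first corridor, through one right (left) rung of its ladder, and directly along the second corridor. A modified rung may be crossed through either vertex of its passing place.*

*Proof.* The statement about guards follows from the choice of $L$. A runner has a route of length less than $3L$. So a shortest route uses either one whole rung of its ladder or, for a ladder from $A_{ij}$, two half-rungs joined through $C_{ij}$. Using half-rungs with different passing places costs more than $2L+\Delta$, whereas the stated routes cost at most $2L+\Delta$. With block size $w$, all rungs of the correct kind give the same length, and rungs of the other kind add $2(w-1)$. Leaving a $C$-corridor at a passing place and returning at once only adds length. ∎

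**Lemma 18.** *The core robots can follow shortest routes without collisions and respect their slots if and only if the input has a solution.*

*Proof.* Given a solution $(v_i)$, move each guard in slot 1 to the middle of the block of the chosen pair $(v_i,v_j)$. Openers, markers, helpers and closers use the rungs of that block, one robot at a time. Each marker waits on one vertex of its passing place from slot 3 to slot 7, and its helpers use the other vertex. The testers associated with $i$ use the rungs of block $v_i$. The guards finish in slot 9. No collision occurs.

Conversely, consider a collision-free routing. Fix a ladder from $A=A_{ij}$ to $B=B_{ij}$. Both guards are present throughout slots 2 to 8, and a runner cannot pass a guard on a corridor. The placement of the endpoints therefore gives the following.

- When a right runner using rung $y$ is at $A^-(y)$, the guard of $A$ is to its right. When it is at $B^+(y)$, the guard of $B$ is to its left.
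- When a left runner using rung $y$ is at $A^+(y)$, the guard of $A$ is to its left. When it is at $B^-(y)$, the guard of $B$ is to its right.

Suppose the opener uses rung $x$ and the closer uses rung $x'$. The guard of $A$ only moves right, and the guard of $B$ only moves left. So throughout slots 3 to 7, their positions $g_A,g_B$ satisfy
$$A^-(x)<g_A<A^+(x'),\qquad B^-(x')<g_B<B^+(x).$$
Hence $x=x'$, and both guards stay in block $x$. The two ladders into $B_{ij}$ share its guard, so they select the same element $x\in E_{ij}$. By the first item above, the marker and both helpers must use right rung $x$.

Each helper starts behind the marker and ends ahead of it, while the marker is in the core. Measure their progress along their common route. Neither moves backward, so the difference changes by at most one per time step, and at some moment it is zero. This is possible only if they occupy the two vertices of the passing place.

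The marker is therefore at the passing place at some moment of slot 4 and at some moment of slot 6. It stays there throughout slot 5. It thus obstructs $C_{ij}$ inside the block given by the value of $x$ at $i$.

Finally, consider a ladder between corridors $C$ and $C'$ that are obstructed inside blocks $v$ and $v'$. Its right tester needs a rung $y$ with $v'\le y\le v$. Its left tester needs a rung $y'$ with $v\le y'\le v'$. So $v=v'$. All selected pairs therefore agree at every vertex of $\Pi$, and they form a solution. ∎

### 8.2 Enforcing the Slots

Give each core robot an *entry tail* and an *exit tail*, each consisting of three new vertices. Its route now begins $s,p,p'$ before its start in the core, and finishes $p,p',t$ after its end in the core. Each tail has its own vertices $p,p'$.

Add a *clock* robot that traverses a new path. The interior of this path is divided into nine sections, and slot $a$ is the period that the clock spends in section $a$. Section $a$ consists of one *opening* vertex for each tail assigned to slot $a$, then a middle vertex, then one *closing* vertex for each such tail.

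Let $M$ exceed the number of vertices constructed so far. A *wire* from $v$ to $u$ is a path $v=w_0,w_1,\dots,w_{2M+1}=u$ with new interior vertices. We attach a new leaf to each of $w_1,w_M,w_{M+1},w_{2M}$. The wire carries five robots, which travel:

1. from $w_1$ to $v$;
2. from the leaf at $w_1$ to the leaf at $w_M$;
3. from $w_{M+1}$ to $w_M$;
4. from the leaf at $w_{M+1}$ to the leaf at $w_{2M}$;
5. from $u$ to $w_{2M}$.

For every tail, add a wire from its opening vertex to $p$, and a wire from $p'$ to its closing vertex. Set $\ell=d^*$, so that every robot must follow a shortest path.

**Proof of Theorem 2.** The graph has polynomial size and maximum degree four, and there are $O(m)$ robots. By the choice of $M$, no shortest route of the clock or of a core robot uses a wire. Each wire robot has a unique shortest route, which lies in its own wire.

Consider a schedule of length $\ell$ and a wire from $v$ to $u$. Once robot 1 of the wire reaches $v$, it stays there. Robot 2 cannot enter $w_1$ before that. Robot 3 can move only after robot 2 has visited $w_M$, and robot 4 cannot enter $w_{M+1}$ before robot 3 moves. Robot 5 can leave $u$ only after robot 4 has visited $w_{2M}$. So among the robots outside the wire, every visit to $v$ precedes every visit to $u$.

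Consequently, a core robot visits the vertices $p,p'$ of a tail only while the clock is strictly between the opening and closing vertices of that tail. All slots are respected, and Lemma 18 gives a solution of the input.

Conversely, suppose the input has a solution. For each slot in turn:

1. move the clock to the middle vertex of its section;
2. for each wire from an opening vertex of this section, move its five robots in order;
3. perform the moves of this slot from Lemma 18, including the traversals of the tails;
4. for each wire into a closing vertex of this section, move its five robots in order.

Then move the clock to its destination. This is a schedule in which every robot follows a shortest path. The reduction is therefore correct, and both lower bounds follow. ∎

## 9 Conclusion

Distance-optimal coordinated motion planning is FPT in the number of robots on every proper minor-closed class, and W[1]-hard on general graphs. This answers both questions listed in the conclusion of [1] affirmatively, and settles the general case mentioned there. Since the hardness holds at maximum degree four, Theorem 1 does not extend to all classes excluding a topological minor unless FPT = W[1].

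Our function $f$ is very large, because we iterate Ramsey's theorem and the Marcus–Tardos theorem. We do not know whether planar graphs admit a running time of $2^{k^{O(1)}}n^{O(1)}$. The complexity on subgraphs of the three-dimensional grid also remains open.
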